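\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\les}{\lesssim}
\newcommand{\nab}{\nabla}
\newcommand{\lap}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Curvature conditions for geometric LP theory]{Necessary and sufficient curvature conditions for the geometric Littlewood--Paley theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all exponents $p$ for which the Littlewood--Paley projections of Klainerman and Rodnianski have the $L^p$ finite band property on weakly regular surfaces. For tensors, $\|\nab P_kF\|_{L^p}\les2^k\|F\|_{L^p}$ always holds when $1\le p\le2$. When $2<p\le\infty$ it holds if and only if $\nab\lap^{-1}(K-\bar K)$ is bounded in $L^p$, where $K$ is the Gauss curvature. For scalars it holds for every $p<\infty$, and at $p=\infty$ it is equivalent to a one-sided bound on the heat potential of $K$. We also show that the sharp Besov product estimate needs no curvature assumption for scalars, and does need one for tensors.
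\end{abstract}
\maketitle

\section{Introduction}

The dyadic decomposition $F=\sum_kP_kF$ on $\R^2$ owes most of its usefulness to a short list of properties, valid for all $1\le p\le q\le\infty$.

\smallskip
{\bf LP1.} {\sl Almost orthogonality:} $P_kP_l=0$ if $|k-l|\ge2$.

{\bf LP2.} {\sl $L^p$-boundedness:} sums of consecutive $P_k$ are uniformly bounded on $L^p$.

{\bf LP3.} {\sl Finite band property:}
\[
{\bf(a)}\quad\|\nab P_kF\|_p\les2^k\|F\|_p,\qquad\qquad{\bf(b)}\quad2^k\|P_kF\|_p\les\|\nab F\|_p .
\]

{\bf LP4.} {\sl Bernstein inequality:} $\|P_kF\|_q\les2^{k(2/p-2/q)}\|F\|_p$.
\smallskip

Klainerman and Rodnianski \cite{KR} used the heat flow $U(\tau)$ to define such operators for tensors on a compact surface $S$. Their constants depend only on \emph{weak regularity}: in suitable charts the metric is uniformly elliptic and the Christoffel symbols are bounded in $L^2$. Under this assumption their main theorem \cite[Theorem 5.5]{KR} gives {\bf LP2}, a substitute for {\bf LP1}, {\bf LP3} for $p=2$, the $L^2\to L^q$ case of {\bf LP4} for $q<\infty$, and an $L^2$ commutator estimate. For $q=\infty$ and for the sharp product estimates \cite[Theorem 10.1, Proposition 11.1]{KR} they also assume a bound on the Gauss curvature $K$: in $H^{-t}$, $t<1$, for scalars, and in $L^2$ for tensors. The theory has been applied in this form, see \cite{KR2}, \cite{Sz}.

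In this paper we determine what weak regularity implies for $k\ge0$, and what must be added where it is not enough. Property {\bf LP4} and the commutator estimate hold for all tensors and all exponents, with no assumption on $K$. Property {\bf LP3} holds in the following ranges, and fails for every other $p$.
\[
\begin{array}{l|c|c}
&{\bf LP3(a)}&{\bf LP3(b)}\\ \hline
\text{scalars}&1\le p<\infty&1\le p\le\infty\\
\text{tensors of order }n\ge1&1\le p\le2&2\le p\le\infty
\end{array}
\]
Our main result, Theorem \ref{main}, gives a necessary and sufficient condition for {\bf LP3(a)} in each of the remaining cases. Let $\bar K$ be the mean of $K$, solve $\lap\psi=\bar K-K$, and set
\begin{equation}\label{inv}
\kappa_p=\|\nab\psi\|_p,\qquad\sigma=\sup_{0<\tau\le1}\ \sup_S\Big(-\int_0^\tau U(t)K\,dt\Big).
\end{equation}
For $2<p<\infty$, $1+\kappa_p$ is comparable to $1+\|K\|_{W^{-1,p}}$. If $b^n_p$ is the best constant in {\bf LP3(a)} for tensors of order $n$, we prove
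\[
b^0_\infty\approx e^\sigma,\qquad\qquad b^n_p\les1+\kappa_p\les(1+b_p^n)^C\quad(n\ge1,\ 2<p\le\infty).
\]
The hardest part is the bound for $\kappa_p$. The connection can be read off from a tensor that does not vanish. But the $L^2$ norm of the connection is large and may concentrate at arbitrarily small scales, where harmonic tensors can be very small. We show that across a long annulus on which the connection is small, a well chosen harmonic tensor loses at most a small power of the ratio of the radii. The H\"older continuity supplied by {\bf LP3(a)} then keeps it away from zero on the whole inner disc.

We now describe related work. For scalar operators with Gaussian heat kernel bounds, Imekraz and Ouhabaz \cite{IO} proved {\bf LP3(a)} for $p\le2$, {\bf LP3(b)} for $p\ge2$, and the equivalence of {\bf LP3(a)} for $p>2$ with a gradient bound for the heat flow. Coulhon, Jiang, Koskela and Sikora \cite{CJKS} characterized that bound by gradient estimates for harmonic functions. We borrow their reproducing formula. These criteria do not involve curvature. Sufficient conditions for related gradient bounds are known in terms of the size of a magnetic field \cite{BA}, or of a Kato norm of the negative part of the Ricci curvature \cite{Ro}. Unlike those conditions, \eqref{inv} allows cancellations. Shao \cite{Sh} reduced tensorial product estimates to Euclidean ones by means of frames with connection coefficients in $L^4$. Theorem \ref{main} shows that the existence of such frames is forced by {\bf LP3(a)} with $p=4$. Finally, the scalar case $p<\infty$ rests on the elliptic estimate \eqref{S}, which also follows from a general theorem of Lan \cite{La}.

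Section 2 recalls some calculus inequalities. Section 3 contains the properties of the $P_k$ that follow from ellipticity alone; the method there is the standard one of \cite{CGT}, \cite{Si}. In Section 4 we relate $\kappa_p$ and $\sigma$ to isothermal coordinates. The main theorem is proved in Section 5 and applied to product estimates in Section 6. Section 7 contains the counterexamples.

Two points are left open. We do not find the best exponent $C$ above, although $C=1$ is impossible for $p<\infty$. Our sufficient condition for the tensorial {\bf LP3(b)} with $p<2$ is shown to be optimal only among the conditions $\kappa_q\les1$.

\section{Calculus inequalities}

Let $(S,\gamma)$ be a smooth, closed, connected surface. We use the definition of \cite{KR}, making explicit the control of the atlas that enters there through a partition of unity.

\begin{definition}
$S$ is \emph{weakly regular}, with constant $c$, if there are at most $c$ charts with image the disc $D(0,5)\subset\R^2$, such that the preimages of $D(0,1)$ cover $S$ and, in each chart,
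\[
c^{-1}|\xi|^2\le\gamma_{ab}\xi^a\xi^b\le c|\xi|^2,\qquad\sum\int|\Gamma^a_{bd}|^2\,dx\le c .
\]
\end{definition}

All our surfaces are weakly regular. Implicit constants, and constants called $C$, depend only on $c$, the orders of the tensors, the exponents and the symbols involved. Tensors are smooth and may be complex. The letter $D_r$ denotes a coordinate disc $D(x,r)\subset D(0,4)$, discs in the same formula are concentric, and $f_D$ is the mean of $f$ on $D$. For $p>2$ we always write
\[
\alpha=1-2/p .
\]

Geodesic balls $B(x,r)$ have area $\approx\min(r^2,1)$. The Poincar\'e, Sobolev and Morrey inequalities hold with uniform constants on discs and on $S$. If $\|df\|_{L^2(D_r)}\les1$, the inequalities of Trudinger and Jensen give, for fixed $t,\eps>0$ and all $s\le r$,
\begin{equation}\label{trud}
\big(e^{t|f-f_{D_r}|}\big)_{D_r}\les1,\qquad e^{|f_{D_s}-f_{D_r}|}\les(r/s)^\eps .
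\end{equation}
We shall also use the local maximum principle \cite[Theorem 8.17]{GT}: if $\lap f\ge\dv V+h$ weakly in $D_r$, then
\begin{equation}\label{max}
\sup_{D_{r/2}}f\les r^{-1}\|f\|_{L^2(D_r)}+r^{1/2}\|V\|_{L^4(D_r)}+r\|h\|_{L^2(D_r)} .
\end{equation}

\begin{proposition}
Every tensor $F$ satisfies
\begin{equation}\label{kato}
\|F\|_{L^\infty(D_r)}+\|\nab F\|_{L^2(D_r)}\les r^{-1}\|F\|_{L^2(D_{2r})}+r\|\lap F\|_{L^2(D_{2r})}.
\end{equation}
\end{proposition}

\begin{proof}
Kato's inequality $\lap|F|\ge-|\lap F|$ and \eqref{max} bound the first term. For the second, pair $\lap F$ with $\zeta^2F$, where $\zeta$ is a cutoff, and integrate by parts.
\end{proof}

\section{Invariant Littlewood--Paley theory}

Let $L=-\lap=\nab^*\nab$, acting on tensors of any order. A \emph{symbol} is a smooth real function $a$ on $[0,\infty)$ with $|a^{(j)}(\lambda)|\le C_j(1+\lambda)^{-2-j}$ for all $j$.

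\begin{definition}
Let $\mu$ and $\lambda\mu$ be symbols, with $\mu(0)=0$ and $\sum_{k\in\mathbb Z}\mu(4^{-k}\lambda)=1$ for $\lambda>0$. We set $P_k=\mu(4^{-k}L)$ and $P_{<0}=I-\sum_{k\ge0}P_k$.
\end{definition}

The operator $P_{<0}$ is also given by a symbol. The normalization of $\mu$ plays no role in the upper bounds for a single $P_k$. The projections of \cite{KR} correspond to $\mu(\lambda)=\int_0^\infty m(\tau)e^{-\lambda\tau}d\tau$. Their moment conditions up to order two give $\int m=m(0)=m'(0)=0$, hence the required behaviour of $\mu$ at $0$ and $\infty$. Another choice is
\[
\pi(\lambda)=\chi(\lambda)-\chi(4\lambda),
\]
where $\chi$ is a fixed symbol equal to $1$ on $[0,1]$ and supported in $[0,4]$. For $\mu=\pi$, {\bf LP1} holds exactly.

\begin{lemma}\label{mult}
Let $a$ be a symbol and $0<r\le1$. For every $N$, the kernel of $a(r^2L)$ is $O\big(r^{-2}(1+d(x,y)/r)^{-N}\big)$. Moreover $\|\nab a(r^2L)\|_{p\to p}\les r^{-1}$ for $1\le p\le2$.
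\end{lemma}

\begin{proof}
Let $R=R_r=(I+r^2L)^{-1}$. By \eqref{kato} and duality,
\[
\|R\|_{2\to\infty}=\|R\|_{1\to2}\les r^{-1}.
\]
Put $f(s)=a(s^2)$. A smooth dyadic partition gives $f=\sum_{j\ge0}f_j$ with $f_j$ even, $\hat f_0$ supported in $|t|\le1$, and $\hat f_j$ supported in $2^{j-2}\le|t|\le2^j$ for $j\ge1$. Away from the origin $\hat f$ agrees with a Schwartz function. Hence $g_j=(1+s^2)^2f_j$ satisfies $\sup|g_j|\les2^{-Nj}$ for every $N$. Writing $T_j=f_j(r\sqrt L)=Rg_j(r\sqrt L)R$, we get
\[
\|T_j\|_{1\to\infty}+\|\nab T_j\|_{1\to2}\les2^{-Nj}r^{-2}.
\]
Since $\cos(t\sqrt L)$ propagates with speed one, the kernel of $T_j$ is supported in $d(x,y)\le2^jr$. Summing in $j$ proves the kernel bound.

If $F$ is supported in a ball of radius $r$, then $\nab T_jF$ is supported in a set of area $\les4^jr^2$. So $\|\nab T_jF\|_1\les2^{(1-N)j}r^{-1}\|F\|_1$. Decomposing a general $F$ into such pieces gives the case $p=1$. The case $p=2$ follows from the spectral theorem, and the others by interpolation.
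\end{proof}

We have $R_r=\sum_{j\ge0}4^{-j}a_j(4^{-j}r^2L)$, where $a_0=\chi/(1+\lambda)$ and $a_j=\pi/(4^{-j}+\lambda)$ form a bounded family of symbols. Therefore
\begin{equation}\label{res}
\|\nab R_r\|_{1\to1}\les r^{-1},\qquad|R_1(x,y)|\les1+|\log d(x,y)| .
\end{equation}

\begin{theorem}\label{basic}
Let $k\ge0$ and let $F,G$ be arbitrary tensors.

{\bf i)} {\sl Bernstein inequality.} {\bf LP4} holds for all $1\le p\le q\le\infty$.

{\bf ii)} {\sl Finite band property.} {\bf LP3(a)} holds for $1\le p\le2$, and {\bf LP3(b)} for $2\le p\le\infty$. For scalars {\bf LP3(b)} holds for all $1\le p\le\infty$.

{\bf iii)} {\sl Commutator estimate.} For any contraction $F\cdot G$ and all $1\le p\le\infty$,
\[
\|P_k(F\cdot G)-F\cdot P_kG\|_p\les2^{-k}\|\nab F\|_\infty\|G\|_p .
\]
\end{theorem}

\begin{proof}
Part i) and {\bf LP3(a)} follow from Lemma \ref{mult} with $r=2^{-k}$. If $\bar P_k$ has symbol $\mu/\lambda$, then
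\begin{equation}\label{dual}
P_k=4^{-k}(\nab\bar P_k)^*\nab,
\end{equation}
which gives {\bf LP3(b)} for $p\ge2$. On scalars $P_k1=0$, so
\[
P_kf(x)=\int P_k(x,y)\big(f(y)-f(x)\big)\,dy .
\]
We combine the kernel bound with the inequality $\iint_{d(x,y)\le s}|f(x)-f(y)|^p\les s^{2+p}\|\nab f\|_p^p$, a consequence of Poincar\'e's, for $s=2^{j-k}$, $j\ge0$. This finishes ii).

For iii), let $MG=F\cdot G$ and $\|\nab F\|_\infty=1$. We keep the notation of the previous proof, with $a=\mu$ and $r=2^{-k}$. We have $[L,M]=\nab^*B_1-B_2\nab$, where $B_1,B_2$ are multiplications by $\nab F$. From $[R,M]=-r^2R[L,M]R$ and \eqref{res},
\[
\|[R,M]\|_{2\to2}\les r,\qquad\|[R,M]\|_{1\to2}\les1,\qquad\text{hence}\qquad\|[R^2,M]\|_{1\to2}\les1 .
\]
Duhamel's formula for the wave equation gives
\[
\|[\cos(t\sqrt L),M]G\|_2\les|t|\,\|G\|_2+t^2\|\nab G\|_2 .
\]
Since $\lambda\mu$ is a symbol, $\int(|t|+t^2)|\hat g_j|\,dt\les2^{-Nj}$. Also $\|R^2\|_{1\to2}+r\|\nab R^2\|_{1\to2}\les r^{-1}$. Thus
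\[
[T_j,M]=[g_j(r\sqrt L),M]R^2+g_j(r\sqrt L)[R^2,M]
\]
has norm $\les2^{-Nj}$ from $L^1$ to $L^2$. It enlarges supports by at most $2^jr$, so its norm on $L^1$ is $\les2^{(1-N)j}r$. This proves the case $p=1$. The same argument for $M^*$ gives $p=\infty$, and we interpolate.
\end{proof}

\section{Isothermal coordinates}

The proof of \eqref{S} below uses Trudinger's inequality to produce Muckenhoupt weights, in the spirit of \cite{DGW}. See \cite{La} for all dimensions.

\begin{lemma}
Each chart has a smooth isothermal coordinate $z$ on $D(0,4)$, with $\gamma=e^{2\phi}|dz|^2$ and $\|d\phi\|_{L^2}\les1$. If $\lap f=\dv V+h$ in $D_{2r}$, $2<p<\infty$ and $\frac1q=\frac12+\frac1p$, then
\begin{equation}\label{S}
\|df\|_{L^p(D_r)}\les r^{-\alpha}\|df\|_{L^2(D_{2r})}+\|V\|_{L^p(D_{2r})}+\|h\|_{L^q(D_{2r})}.
\end{equation}
At the centre $x$ of $D_r$,
\begin{equation}\label{lip}
|df(x)|\les e^{\phi_{D_r}-\phi(x)}\big(r^{-1}\|df\|_{L^2(D_{2r})}+r^{3/4}\|\lap f\|_{L^8(D_{2r})}\big).
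\end{equation}
\end{lemma}

\begin{proof}
Using a cutoff, extend $\gamma$ from $D(0,4)$ to a uniformly elliptic metric on $\R^2$, Euclidean outside $D(0,5)$, with $\|\partial\gamma\|_2\les1$. The principal solution $z$ of the associated Beltrami equation \cite[Chapter 5]{AIM} is a smooth isothermal diffeomorphism onto $\mathbb C$. Near infinity it is holomorphic and equals $x+O(1/|x|)$. Hence $\phi$ and $d\phi$ are $O(|x|^{-2})$.

We have $K=-\lap\phi$. We also have $K\,d\mathrm{vol}=d\omega$, where $\pm\omega$ is the connection form of the Gram--Schmidt frame. The form $\omega$ has compact support and $\|\omega\|_2\les1$. Thus
\[
\|d\phi\|_2^2=\int K\phi\le\|\omega\|_2\|d\phi\|_2 .
\]

The Dirichlet integral is conformally invariant, so \eqref{trud} applies to $\phi$ on every disc of the $z$-plane. Hence $e^{(2-p)\phi}$ is an $A_2$ weight, and so an $A_p$ weight, with bounded constant. Suppose that $f$ has compact support and $\lap f=\dv W$, for a one-form $W\in L^2\cap L^p$. This equation is conformally invariant. So, in the coordinate $z$, $df$ is obtained from $W$ by a matrix of double Riesz transforms. The $L^p(\gamma)$ norm of a one-form is its Euclidean $L^p$ norm with weight $e^{(2-p)\phi}$. Singular integrals are bounded with respect to $A_p$ weights \cite{CF}, so $\|df\|_p\les\|W\|_p$.

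A compactly supported $h$ with integral zero equals $\dv W$ for some $W\in L^2$ with $\|W\|_p\les\|h\|_q$. This follows from the Hardy--Littlewood--Sobolev inequality in the coordinates $x$. To obtain \eqref{S}, subtract $f_{D_{2r}}$ from $f$, take a cutoff $\zeta$, and apply these facts and the Sobolev--Poincar\'e inequality to
\[
\lap(\zeta f)=\dv(\zeta V+f\,d\zeta)+\zeta h-d\zeta\cdot V+d\zeta\cdot df .
\]

For \eqref{lip} we may take $f$ real. The function $w=\partial_zf$ satisfies $|w|\approx e^\phi|df|$ and
\[
\lap w=e^{-2\phi}\partial_z(e^{2\phi}\lap f)=\dv\big((\lap f)\partial_z\big),\qquad|\partial_z|\approx e^\phi .
\]
By \eqref{max}, H\"older's inequality and \eqref{trud},
\[
|w(x)|\les e^{\phi_{D_r}}\big(r^{-1/2}\|df\|_{L^4(D_r)}+r^{3/4}\|\lap f\|_{L^8(D_r)}\big).
\]
It remains to use \eqref{S} with $p=4$.
\end{proof}

\begin{lemma}\label{curv}
We have $|\bar K|+\kappa_2\les1$, and the following hold in each chart.

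{\bf i)} $\phi_{D(x,r)}-\phi(x)=-\int_0^{r^2}U(t)K(x)\,dt+O(1)$ for $|x|\le2$ and $r\le1$.

{\bf ii)} $\|d(\phi-\psi)\|_{L^p(D(0,3))}\les1$ for $p<\infty$, and $\|d(\phi-\psi)\|_{L^\infty(D(0,2))}\les e^\sigma$.

{\bf iii)} $e^\sigma\les1+\kappa_4$.

\noindent In particular $\|d\phi\|_{L^p(D(0,2))}\les1+\kappa_p$ for $2<p\le\infty$.
\end{lemma}

\begin{proof}
A partition of unity and the identity $K\,d\mathrm{vol}=d\omega$ give $|\int_SKf|\les\|df\|_2+\|f\|_2$. Taking $f=1$ and $f=\psi-\psi_S$ proves the first claim.

Now $\lap(\phi-\psi)=-\bar K$ and $\|d(\phi-\psi)\|_{L^2(D(0,4))}\les1$. By \eqref{max}, $\phi-\psi$ has bounded oscillation on $D(0,3)$. By Poincar\'e's inequality, the mean of $|\psi-\psi_{D_r}|$ on $B(x,2^jr)$ is $O(1+j)$. The kernel bound of Lemma \ref{mult} therefore gives $U(r^2)\psi(x)=\psi_{D_r}+O(1)$. Since $U(\tau)\psi-\psi=\tau\bar K-\int_0^\tau U(t)K\,dt$, we obtain i). Part ii) follows from \eqref{S}, \eqref{lip} and i).

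For iii), let $s=\min(r,(1+\kappa_4)^{-2})$. Morrey's inequality and ii) give $|\phi_{D_s}-\phi(x)|\les1$. By \eqref{trud}, $e^{\phi_{D_r}-\phi_{D_s}}\les(r/s)^{1/2}\le1+\kappa_4$. Now use i).
\end{proof}

\section{The sharp finite band property}

Recall that $b^n_p=\sup_{k\ge0}2^{-k}\|\nab P_k\|_{p\to p}$, the norm being taken on tensors of order $n$.

\begin{theorem}\label{main}
Let $S$ be weakly regular.

{\bf i)} For scalars, $b^0_p\les1$ if $1\le p<\infty$, and $b^0_\infty\approx e^\sigma$.

{\bf ii)} For tensors of any order $n\ge1$ and any $2<p\le\infty$,
\[
b^n_p\les1+\kappa_p,\qquad\kappa_p\les(1+b^n_p)^C .
\]

{\bf iii)} For all tensors, $k\ge0$ and $1\le p<2$, we have $2^k\|P_kF\|_p\les(1+\kappa_{p'})\|\nab F\|_p$.
\end{theorem}

We shall prove the upper bounds in the form
\begin{equation}\label{interp}
\|\nab F\|_p\les\mathcal B\,\big(r^{-1}\|F\|_p+r\|\lap F\|_p\big),\qquad0<r\le1 .
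\end{equation}
It suffices to treat $r\le1/4$. By Lemma \ref{mult}, \eqref{interp} implies $\|\nab a(r^2L)\|_{p\to p}\les\mathcal B/r$ whenever $a$ and $\lambda a$ are symbols. This covers $P_k$, $\bar P_k$ and $P_{<0}$, and so iii) will follow from \eqref{dual}.

The lower bounds use the next lemma. The second half of its proof adapts \cite{CJKS}.

\begin{lemma}\label{harm}
Let $2<p\le\infty$ and $r\le1$. Let $F$ be a tensor of order $n$ on $D_r$, with $\lap F=0$ and $|F|\le1$. Then there is a tensor $Z$ on $S$ such that
\[
\|Z\|_\infty+\|\lap Z\|_\infty\les r^2,\qquad\|\nab(F-Z)\|_{L^p(D_{r/2})}\les b^n_p\,r^{-\alpha}.
\]
\end{lemma}

\begin{proof}
Fix $J$ such that $\mu_J=\sum_{|k|\le J}\mu(4^{-k}\cdot)\ge\frac12$ on $\supp\pi$. For $j\ge J$,
\[
\pi(4^{-j}L)=\sum_{|k-j|\le J}P_k\,(\pi/\mu_J)(4^{-j}L).
\]
By Lemma \ref{mult}, $\|\nab\pi(4^{-j}L)G\|_p\les b^n_p2^j\min(\|G\|_p,4^{-j}\|\lap G\|_p)$. Let $Q=\chi(4^{1-J}L)$. Summing over $j\ge J$ gives, for every $G$ and every $\rho>0$,
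\begin{equation}\label{high}
\|\nab(G-QG)\|_p\les b_p^n\big(\rho^{-1}\|G\|_p+\rho\|\lap G\|_p\big).
\end{equation}

Take a cutoff $\zeta$ supported in $D_r$ and equal to $1$ on $D_{3r/4}$. Put $\rho=r/C$ with $C$ large. Since $F$ is a stationary solution of the wave equation, $\cos(t\sqrt L)(\zeta F)=F$ on $D_{r/2}$ for $|t|\le\rho$. Let $\Phi$ be a real even Schwartz function with $\Phi(0)=1$ and $\supp\hat\Phi\subset[-1,1]$. Then $G=\Phi(\rho\sqrt L)(\zeta F)$ equals $F$ on $D_{r/2}$. By Lemma \ref{mult},
\[
\|G\|_p+\rho^2\|\lap G\|_p\les r^{2/p},\qquad\|G\|_1\les r^2 .
\]
In view of \eqref{high} and Lemma \ref{mult}, we can take $Z=QG$.
\end{proof}

\subsection{Scalar case}
For $2<p<\infty$, \eqref{S} and \eqref{kato} give
\[
\|df\|_{L^p(D_r)}\les r^{-1}\|f\|_{L^p(D_{4r})}+r\|\lap f\|_{L^p(D_{4r})}.
\]
We sum the $p$-th powers over a cover of $S$ with bounded overlap, and obtain \eqref{interp} with $\mathcal B=1$. For $p=\infty$, \eqref{lip}, \eqref{kato} and Lemma \ref{curv} i) give \eqref{interp} with $\mathcal B=e^\sigma$.

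For the lower bound let $|x|\le1$ and $r\le1$. The function $z-z(x)$ is harmonic and $|dz|\approx e^{-\phi}$. By Morrey's inequality and \eqref{trud}, it is $O(re^{-\phi_{D_r}})$ on $D_r$. We normalize it and apply Lemma \ref{harm}. The upper bound just proved gives $\|dZ\|_\infty\les r^2e^\sigma$. Therefore
\[
e^{\phi_{D_r}-\phi(x)}\les b^0_\infty+r^3e^\sigma .
\]
We use this for $r\le r_0$. For $r>r_0$ we use it at $r_0$, together with $e^{\phi_{D_r}-\phi_{D_{r_0}}}\les r_0^{-1}$ from \eqref{trud}. Lemma \ref{curv} i) then gives $e^\sigma\les r_0^{-1}b^0_\infty+r_0^2e^\sigma$. Choosing $r_0$ to be a small constant completes the proof of i).

\subsection{Tensor case: sufficiency}
In a chart, the $n$-fold tensor products of the one-forms $2^{-1/2}e^\phi dz$ and $2^{-1/2}e^\phi d\bar z$ form a unitary frame that diagonalizes the connection. On each component $u$ of a tensor, $\nab$ acts as
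\[
\nab_A=d+iA,\qquad A=\nu*d\phi,\qquad\nu\in\{-n,-n+2,\dots,n\}.
\]
Note that $\dv A=0$ and $\|A\|_2\les1$. The tensor Laplacian acts on $u$ as
\begin{align}
\lap_Au&=\lap u+i\dv(Au)+iA\cdot\nab_Au\label{eqA}\\
&=\lap u+2iA\cdot\nab_Au+|A|^2u.\label{eqB}
\end{align}

Let $2<p<\infty$, $|x|\le1$ and $r\le1/4$. Set $\Omega=D_{2r}\cap\supp A$ and
\[
\mathcal N=r^{-1}\|u\|_{L^2(D_{4r})}+r\|\lap_Au\|_{L^2(D_{4r})}.
\]
By \eqref{kato}, the norms $\|u\|_\infty$, $\|\nab_Au\|_2$ and $\|du\|_2$ on $D_{2r}$ are $\les\mathcal N$. Applying \eqref{S} to \eqref{eqA}, with H\"older's inequality, we find
\begin{equation}\label{T}
\begin{split}
r^\alpha\|\nab_Au\|_{L^p(D_r)}&\les\mathcal N+r^\alpha\|A\|_{L^p(D_{2r})}\big(\|u\|_{L^\infty(\Omega)}+\|\nab_Au\|_{L^2(\Omega)}\big)\\
&\les\big(1+r^\alpha\|A\|_{L^p(D_{2r})}\big)\mathcal N .
\end{split}
\end{equation}
Lemma \ref{curv} and a covering argument give \eqref{interp} with
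\begin{equation}\label{Br}
\mathcal B=1+r^\alpha\kappa_p .
\end{equation}

For $p=\infty$, suppose that $\|F\|_\infty+r^2\|\lap F\|_\infty\le1$, and put $s=r/(1+\kappa_\infty)$. By Lemma \ref{curv}, $|d\phi|\les1/s$ on $D_{4s}$, so $|\phi_{D_s}-\phi(x)|\les1$. Estimate \eqref{T}, with exponent $8$ and radius $2s$, gives $s^{3/4}\|\nab_Au\|_{L^8(D_{2s})}\les1$. Then \eqref{eqB} gives $s^{3/4}\|\lap u\|_{L^8(D_{2s})}\les1/s$. By \eqref{lip}, $|du(x)|\les1/s$, and hence $|\nab_Au(x)|\les1/s$. This is \eqref{interp} with $\mathcal B=1+\kappa_\infty$.

\subsection{Tensor case: necessity}
Let $2<p\le\infty$ and $M=1+b^n_p$. Fix a chart and a centre $x$ with $|x|\le1$. We work with the component for which $A=n*d\phi$. Small constants $\eta,\delta,\eps$ will be chosen in this order, independently of $M$. Define $\theta$ by
\[
M\theta^{\alpha/2}=\eps .
\]

\smallskip
{\sl Step 1. A long annulus.} Let $N$ be an integer with $N\delta^2\ge\|A\|_2^2$. It can be chosen independently of $M$ and $x$. For at least one $r\in\{\theta,\theta^2,\dots,\theta^N\}$,
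\begin{equation}\label{neck}
\|A\|_{L^2(D_r\setminus D_{\theta r})}\le\delta .
\end{equation}
Let $u$ minimize $\int_{D_r}|\nab_Au|^2$ subject to $u=1$ on $\partial D_r$. Then $\lap_Au=0$, so $|u|$ is subharmonic and $|u|\le1$. For $s\le r$ put
\[
E(s)=\|\nab_Au\|_{L^2(D_s)},\qquad I(s)=|u|_{D_s},\qquad W(s)=\sup_{D_s}|u| .
\]
We compare $u$ with the logarithmic cutoff that vanishes on $D_{\theta r}$ and equals $1$ on $\partial D_r$. We also apply Poincar\'e's inequality to $1-|u|$, using $|d|u||\le|\nab_Au|$. This gives
\begin{equation}\label{start}
E(r)\les\delta+|\log\theta|^{-1/2},\qquad1-I(r)\les E(r).
\end{equation}

Apply Lemma \ref{harm} to the tensor whose only component is $u$. Subtract from $u$ the corresponding component of $Z$, and call the result $v$. Since $\|\nab Z\|_2^2\le\|Z\|_2\|\lap Z\|_2$, the following bounds hold on $D_{r/2}$:
\begin{equation}\label{v}
\|\nab_Av\|_p\les Mr^{-\alpha},\qquad\|u-v\|_\infty+\|\nab_A(u-v)\|_2+\|\lap_Av\|_\infty\les r^2\le\theta^\alpha .
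\end{equation}
The inequalities of H\"older and Morrey now yield
\begin{equation}\label{inner}
E(4\theta r)+\osc_{D_{4\theta r}}|u|\les M\theta^\alpha=\eps\theta^{\alpha/2}.
\end{equation}

\smallskip
{\sl Step 2. Passing to the next scale.} Let $2\theta r\le s\le r/2$. Poincar\'e's inequality, and \eqref{max} applied to $|u|-I(2s)$, give
\begin{equation}\label{IW}
I(s)\ge I(2s)-CE(2s),\qquad W(s)\le I(2s)+CE(2s).
\end{equation}
We claim that there is a constant $\vartheta<1$ such that
\begin{equation}\label{hole}
E(s)^2\le\vartheta^2E(2s)^2+CW(2s)\big(\delta E(2s)+\eps\theta^{\alpha/2}\big).
\end{equation}
Let $\mathcal A=D_{2s}\setminus D_s$ and $\ell=u_{\mathcal A}$, so that $|\ell|\le W(2s)$. Take standard cutoffs $\xi$ and $\zeta$, where $\xi=1$ on $D_s$ and is supported in $D_{2s}$, while $\zeta=0$ on $D_{\theta r}$ and $\zeta=1$ outside $D_{2\theta r}$. We test $\lap_Au=0$ against $\xi^2(u-\ell\zeta)$, whose covariant derivative is
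\[
\xi^2\nab_Au+2\xi(u-\ell)\,d\xi-\ell\xi^2(d\zeta+i\zeta A).
\]
By \eqref{neck} and Poincar\'e's inequality on $\mathcal A$,
\[
s^{-1}\|u-\ell\|_{L^2(\mathcal A)}\les\|\nab_Au\|_{L^2(\mathcal A)}+\delta W(2s).
\]
Moreover $\|d\zeta\|_2\les1$ and $\|\zeta A\|_{L^2(D_r)}\le\delta$. Therefore
\[
E(s)^2\le C\big(E(2s)^2-E(s)^2\big)+CW(2s)\big(\delta E(2s)+E(2\theta r)\big).
\]
Adding $CE(s)^2$ to both sides, as in Widman's hole filling argument \cite{Wi}, and using \eqref{inner}, we obtain \eqref{hole}.

\smallskip
{\sl Step 3. The lower bound.} We show by induction that, for all $s=2^{-j}r\ge2\theta r$,
\begin{equation}\label{ind}
E(s)\le\eta I(s),\qquad W(s)\le4I(s),\qquad I(s)\ge\tfrac12(s/r)^{\alpha/2}.
\end{equation}
For $s=r$ this follows from \eqref{start}, once $\delta$ and $\eps$ are small in terms of $\eta$. Suppose that \eqref{ind} holds at $2s$. By \eqref{IW},
\[
I(s)\ge(1-C\eta)I(2s),\qquad W(s)\le(1+C\eta)I(2s).
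\]
We fix $\eta$ so that $1-C\eta>\max(\vartheta,2^{-\alpha/2})$. The last two inequalities of \eqref{ind} then hold at $s$. Since $\theta^{\alpha/2}\le2I(2s)$, \eqref{hole} gives
\[
E(s)^2\le\big(\vartheta^2\eta^2+O(\delta+\eps)\big)I(2s)^2\le\eta^2I(s)^2
\]
for small $\delta$ and $\eps$. This proves \eqref{ind}.

Now let $s$ be the last of these radii, so that $2\theta r\le s<4\theta r$ and $I(s)\ge\frac12\theta^{\alpha/2}$. By \eqref{inner} and \eqref{v}, if $\eps$ is small,
\begin{equation}\label{low}
|v|\ge\tfrac14\theta^{\alpha/2}\quad\text{everywhere on }D_s .
\end{equation}

\smallskip
{\sl Step 4. Recovering the curvature.} The numbers $1/\theta$, $1/r$ and $1/s$ are all $\les M^C$. On $D_s$ write $v=|v|e^{i\beta}$ and $B=d\beta+A$. Then $\nab_Av/v=d\log|v|+iB$. By \eqref{v} and \eqref{low},
\[
\|B\|_{L^p(D_s)}+\|d\log|v|\|_{L^p(D_s)}\les M^C .
\]
Since $*d\beta$ is divergence free, $n\lap\phi=-\dv(*B)$. If $p<\infty$, \eqref{S} gives $\|d\phi\|_{L^p(D_{s/2})}\les M^C$. Here $x$ is arbitrary and $s/2\ge\theta^{N+1}$. Covering $D(0,1)$ by $O(M^C)$ such discs and using Lemma \ref{curv} ii), we conclude that $\kappa_p\les M^C$.

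If $p=\infty$, we first use \eqref{S} with exponent $4$ in the same way. This gives $\kappa_4\les M^C$, and so $e^\sigma\les M^C$ by Lemma \ref{curv} iii). Next, $\dv(|v|^2B)=\operatorname{Im}(\bar v\lap_Av)$ and $\dv A=0$. Hence, on $D_s$,
\[
\lap\beta=-2B\cdot d\log|v|+|v|^{-2}\operatorname{Im}(\bar v\lap_Av)=O(M^C).
\]
Also $\|d\beta\|_{L^2(D_s)}\les M^C$. By \eqref{lip} and Lemma \ref{curv} i), $|d\beta(x)|\les M^C$. Thus $n|d\phi(x)|=|(B-d\beta)(x)|\les M^C$, and Lemma \ref{curv} ii) gives $\kappa_\infty\les M^C$. This completes the proof of Theorem \ref{main}.\qed

\begin{remark}\label{compare}
Let $2<p<\infty$. If $K=\dv V+h$, then \eqref{S} gives $\kappa_p\les1+\|V\|_p+\|h\|_p$. Conversely, $K=\bar K-\dv\nab\psi$. Thus $1+\kappa_p\approx1+\|K\|_{W^{-1,p}}$.

The quantities $K_t=\|(I+L)^{-t/2}K\|_2$, $0\le t<1$, of \cite{KR} control $\kappa_p$ whenever $pt<2$. Indeed, for $\mu=\pi$, Theorems \ref{basic} i) and \ref{main} i) give
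\[
\|\nab P_k\psi\|_p\les2^{k(2-2/p)}\|P_k\psi\|_2\les2^{k(t-2/p)}K_t,
\]
and $\|\nab P_{<0}\psi\|_p\les\kappa_2\les1$. Hence $\kappa_p\les1+K_t$.
\end{remark}

\section{Sharp product estimates}

In this section $\mu=\pi$. We write $F_k=P_kF$ for $k\ge0$, and the index $-1$ stands for $P_{<0}$. Set
\[
\|F\|_{B^s_{2,1}}=\sum_{k\ge-1}2^{sk}\|F_k\|_2 .
\]
For $0\le s<2$ this is equivalent to the norm of \cite{KR}, by almost orthogonality.

\begin{theorem}\label{prod}
Let $0\le s<2$, and consider the estimate
\begin{equation}\label{pr}
\|F\cdot G\|_{B^s_{2,1}}\les\|F\|_{B^s_{2,1}}\|G\|_{B^1_{2,1}}+\|F\|_{B^1_{2,1}}\|G\|_{B^s_{2,1}}.
\end{equation}

{\bf i)} If one of $F,G$ is a scalar, or if $s<1$, it holds with no assumption on $K$.

{\bf ii)} If $2<p\le4$ and $s<3-4/p$, it holds for all tensors, with an additional factor $(1+\kappa_p)^2$ on the right.
\end{theorem}

By Remark \ref{compare}, the assumption $K\in L^2$ of \cite[Proposition 11.1]{KR} can therefore be lowered to $K\in H^{-1/2}$ for all $s<2$. For $s=1$ it can be lowered to $K\in W^{-1,p}$ with any $p>2$. We show in the next section that $p=2$ is not enough.

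\begin{proof}
Choose $p_1,p_2\in[2,\infty)$ with $1/p_1+1/p_2\ge1/2$ and $s<s_0:=3-2/p_1-2/p_2$, as follows. In case ii) both exponents are $p$. In case i) both are $2$ if $s<1$. Otherwise the scalar factor gets a large exponent and the other factor gets $2$. Note that $s_0\le2$. By Lemma \ref{mult} and \eqref{interp}, $\|F_i\|_\infty\les2^i\|F_i\|_2$ and
\[
\|\nab F_i\|_{p_1}\|\nab G_j\|_{p_2}\les\mathcal K\,2^{i(2-2/p_1)+j(2-2/p_2)}\|F_i\|_2\|G_j\|_2,
\]
where $\mathcal K=1$ in case i) and $\mathcal K=(1+\kappa_p)^2$ in case ii).

By symmetry we only treat $F_i\cdot G_j$ with $i\le j$. Put $X=2^i\|F_i\|_2\|G_j\|_2$. Clearly $\|P_j(F_i\cdot G_j)\|_2\les X$.

If $k<j$, write $G_j=4^{-j}\lap\tilde G$, where $\|\nab\tilde G\|_2\les2^j\|G_j\|_2$. Then
\[
F_i\cdot G_j=4^{-j}\big(\dv(F_i\cdot\nab\tilde G)-\nab F_i\cdot\nab\tilde G\big).
\]
Since $\|P_k\dv\|_{2\to2}+\|P_k\|_{1\to2}\les2^k$, we get $\|P_k(F_i\cdot G_j)\|_2\les2^{k-j}X$.

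If $k>j$, write $P_k=4^{-k}\bar P_kL$ and expand $L(F_i\cdot G_j)$. The terms $\lap F_i\cdot G_j$ and $F_i\cdot\lap G_j$ contribute $O(4^{j-k}X)$. By the Bernstein inequality, the remaining term contributes at most a constant times
\[
4^{-k}2^{k(2/p_1+2/p_2-1)}\|\nab F_i\|_{p_1}\|\nab G_j\|_{p_2}\les\mathcal K\,2^{-s_0(k-j)}X .
\]
Since $0\le s<s_0$, summing in $k$ gives $\|F_i\cdot G_j\|_{B^s_{2,1}}\les\mathcal K2^{sj}X$. It remains to sum in $i$ and $j$.
\end{proof}

\section{Counterexamples}

\begin{proposition}
Let $n\ge1$. Each of the following occurs for a family of metrics on the torus with a common weak regularity constant.

{\bf i)} $b^n_p\to\infty$ for all $2<p\le\infty$, while $b^n_p/\kappa_p\to0$ for $2<p<\infty$.

{\bf ii)} $b^0_\infty\to\infty$.

{\bf iii)} Given $1\le p<2<q<p'$, $\kappa_q$ is bounded, but the best constant in {\bf LP3(b)}, for $k\ge0$ and tensors of order $n$, is not.

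{\bf iv)} The best constant in \eqref{pr}, for $s=1$ and one-forms $F,G$, is unbounded.
\end{proposition}

\begin{proof}
Except in ii), we use metrics $e^{2\phi}|dx|^2$ on $\R^2/(2\pi\mathbb Z)^2$ with $\|\phi\|_\infty+\|d\phi\|_2\les1$. They are uniformly weakly regular. Since $\psi-\phi$ is constant, $\kappa_p=\|d\phi\|_p$. There is a global unit tensor $\ee$ of order $n$ with
\[
\nab\ee=iA\otimes\ee,\qquad L\ee=V\ee,\qquad\text{where } A=n*d\phi,\quad V=|A|^2 .
\]
Fix a nonzero $\phi_0\in C_c^\infty(D(0,1))$.

\smallskip
i) Let $\phi=\phi_0(x/\eps)$ with $\eps\to0$. Then $\kappa_p\approx\eps^{-\alpha}$, so $b^n_p\to\infty$ by Theorem \ref{main}.

Let $p<\infty$, and let $F_\eps$ satisfy $\|F_\eps\|_p+\|\lap F_\eps\|_p\le1$. By \eqref{kato}, $F_\eps$ is uniformly bounded. Consider a component $u_\eps$ with $\nu\ne0$. By elliptic regularity for the fixed metric $e^{2\phi_0}|dx|^2$, the functions $u_\eps(\eps x)$ are precompact in $C^0_{loc}\cap H^1_{loc}(\R^2)$. Any limit $u$ is a bounded solution of $\lap_{A_0}u=0$, where $A_0=\nu*d\phi_0$. The function $|u|^2$ is bounded and subharmonic on the plane, hence constant. So $\nab_{A_0}u=0$, and $u=0$ because $dA_0\not\equiv0$.

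The first line of \eqref{T} now gives $\|\nab F_\eps\|_p=o(\kappa_p)$. Thus $2^{-k}\|\nab P_k\|_{p\to p}=o(\kappa_p)$ for each fixed $k$. By \eqref{Br} this quantity is also $\les1+2^{-k\alpha}\kappa_p$ for all $k$. Hence $b_p^n=o(\kappa_p)$.

\smallskip
ii) Fix a nonzero $h_0\in C_c^\infty(1,2)$ with $0\le h_0\le1$. On the unit disc of the flat torus, use the metric
\[
d\rho^2+\rho^2(1+h(\rho))^2d\theta^2,\qquad h(\rho)=N^{-1/2}h_0\big(N^{-1}\log(1/\rho)\big).
\]
In Cartesian coordinates $|\partial\gamma|\les h/\rho+|h'|$, which is bounded in $L^2$ as $N\to\infty$. The function
\[
f=\exp\Big(-\int_\rho^1\frac{dt}{t(1+h(t))}\Big)\cos\theta
\]
is harmonic and $|f|\le1$ on the disc. On the other hand,
\[
\log|df(0)|=\int_0^1\frac h{1+h}\,\frac{dt}t\gtrsim\sqrt N .
\]
By \eqref{lip}, \eqref{kato} and Lemma \ref{curv} i), $\sigma\to\infty$. Now apply Theorem \ref{main} i).

\smallskip
iii) Let $\phi=a\phi_0(x/\eps)$ with $a=\eps^{1-2/q}$. Then $\kappa_q\approx1$, $\|V\|_1\approx a^2$, and $\|V\|_t\to0$ for fixed $1<t<q/2$. Because $q<p'$,
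\[
\|\nab\ee\|_p\approx a\eps^{2/p-1}=o(a^2).
\]
Let $H=\sum_{k\ge0}P_k\ee=\sum_{k\ge0}4^{-k}\bar P_k(V\ee)$. The Bernstein inequality gives $\|H\|_\infty\les\|V\|_t\to0$. Fix a cutoff $\zeta$ equal to $1$ near the origin. For small $\eps$ we have $L(\zeta\ee)=(V-\lap\zeta)\ee$. Therefore
\begin{align*}
\|V\|_1=\langle L\ee,\zeta\ee\rangle&=\langle P_{<0}(V\ee),\zeta\ee\rangle+\langle H,(V-\lap\zeta)\ee\rangle\\
&\le\big(C\|\zeta\|_1+o(1)\big)\|V\|_1+C_\zeta\|H\|_p .
\end{align*}
If $\|\zeta\|_1$ is small enough, it follows that $\|H\|_p\gtrsim a^2$. A uniform constant in {\bf LP3(b)} would give instead $\|H\|_p\les\|\nab\ee\|_p=o(a^2)$.

\smallskip
iv) We use the critical scaling for perforated domains of Cioranescu and Murat \cite{CM}. Let $n=1$, let $N$ be a large square, and let $x_1,\dots,x_N$ be the points of the square lattice of mesh $2\pi/\sqrt N$. For a small fixed $\delta$ set
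\[
\phi=(\delta/N)^{1/2}\sum_i\phi_0\big(2^N(x-x_i)\big).
\]
Then $V$ has mass $\approx\delta/N$ on each disc $\Omega_i=D(x_i,2^{-N})$. Consequently
\[
\sup_x\int\big(1+|\log d(x,y)|\big)V(y)\,dy\les\delta .
\]
Indeed the nearest disc contributes $O(N\cdot\delta/N)$, and the others contribute $\delta$ times a bounded Riemann sum.

Let $F=R_1\ee=\ee-R_1(V\ee)$. It has the form $u\ee$, and \eqref{res} gives $|u-1|\le\frac12$ if $\delta$ is small. Since $LF=\ee-F$ is bounded, $\|F\|_{B^1_{2,1}}\les1$. Write $u=|u|e^{i\beta}$. On $\Omega_i$ the form $A$ is divergence free with compact support, hence orthogonal to $d\beta$. Thus
\[
\int_{\Omega_i}|\nab F|^2\ge\frac14\int_{\Omega_i}|d\beta+A|^2\ge\frac14\int_{\Omega_i}|A|^2\gtrsim\frac\delta N .
\]
The scalar $f=F\cdot\bar F$ satisfies $\lap f\ge2|\nab F|^2-C$. Take $\zeta\ge0$ supported in $D(0,2)$ and equal to $1$ on $D(0,1)$, and put
\[
g=\sum_{\sqrt N\le2^k\le2^N}h_k,\qquad h_k=N^{-1/2}\sum_i\zeta\big(2^k(x-x_i)\big).
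\]
We have $\|h_k\|_2\les2^{-k}$ and $\|\lap h_k\|_2\les2^k$. Hence $\|g\|_2\les1$ and
\[
\|P_lg\|_2\les\sum_k\min(2^{-k},4^{-l}2^k)\les2^{-l}.
\]
Also $g\gtrsim\sqrt N$ on every $\Omega_i$. It follows that
\[
\|f\|_{B^1_{2,1}}\gtrsim\int g\,\lap f\ge C^{-1}\delta\sqrt N-C\to\infty .
\]
Since $f=|\operatorname{Re}F|^2+|\operatorname{Im}F|^2$, the estimate fails for real one-forms as well.
\end{proof}

\end{document}
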